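\documentclass[aps,pra,twocolumn,amsmath,amssymb,10pt]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact Series and Absence of a Closed Form for a Two-Dimensional Critical Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit analytic form is obtained for the probability density of the order parameter in the two-dimensional spin wave model, or equivalently of the squared width of a two-dimensional Edwards-Wilkinson interface. The density is an entire function. It is given by a series over the sums of two squares that converges factorially fast at every point, with an explicit error bound. A second exact series, over windings of the torus, determines the steep tail to all orders, including its exponentially small corrections. From this series it is proved that the density satisfies no algebraic differential equation, even with Gamma or zeta functions among the coefficients. Hence no finite combination of elementary, Bessel, hypergeometric or Painlev\'e functions can represent it. The Charlier series previously proposed for the density is shown to diverge at every point.
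\end{abstract}

\maketitle

When a global quantity collects fluctuations from all length scales, its limit distribution need not be Gaussian. In one dimension several such distributions can be written down exactly. The squared width of a random walk interface is described by a theta series~\cite{Foltin,BPY}, and the roughness of $1/f$ noise follows the Gumbel law~\cite{Antal}. The basic example in two dimensions is the Bramwell-Holdsworth-Pinton (`BHP') distribution~\cite{BHP}. It governs the order parameter of the XY model in the low temperature limit and the steady state width of an Edwards-Wilkinson interface~\cite{RP,PRE}. It also serves as a reference curve for systems that range from turbulent flows~\cite{BHP,PRL} to planar Bose gases~\cite{Beregi}.

Its probability density function (PDF), $\phi(z)$, has proved much harder to obtain. The leading behaviour of the two tails was found in Ref.~\cite{PRE}, but the function itself is usually calculated by numerical Fourier inversion, or replaced by a generalised Gumbel approximation~\cite{PRL}, as in the recent experiment of Ref.~\cite{Beregi}. The closest approach to a solution is due to Bramwell~\cite{Bramwell}, who used the exact cumulants~\cite{NPhys} to write the characteristic function as an infinite quotient of Gamma functions. He also expanded the PDF in a Charlier series, which appeared to converge on the exponential side of the distribution but failed on the steep side. The existence of a complete analytic form was left open.

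That question has two parts. Is there an explicit expression for $\phi(z)$ that is valid for all $z$? And can it be reduced to a finite formula in known functions? Here the first part is answered positively, by Eq.~(\ref{mode}), and the second negatively, in a sense made precise below. The proofs are completed in the Appendices.

For a square system with periodic boundaries, the limiting squared width, centred and suitably scaled, is a sum over independent modes~\cite{PRE}:
\begin{equation}\label{X}
X=\sum_{{\bf n}\ne 0}\frac{\xi_{\bf n}^2-1}{2|{\bf n}|^2}.
\end{equation}
Here ${\bf n}\in\mathbb Z^2$ and the $\xi_{\bf n}$ are independent standard Gaussian variables. The cumulants of order $r\ge2$ are $2\Gamma(r)\zeta(r)\beta(r)$, where $\zeta$ and $\beta$ are the Riemann zeta and Dirichlet beta functions~\cite{NPhys}. If $f(x)$ denotes the PDF of $X$, that of the standardised order parameter is
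\begin{equation}
\phi(z)=\sigma f(-\sigma z),\qquad \sigma=\pi\sqrt{\beta(2)/3},
\end{equation}
so it is enough to study $f$.

Let $2d_m$ be the number of lattice points with $|{\bf n}|^2=m$. By Jacobi's two-square theorem, $d_m=2\sum_{k|m}\chi(k)$, with $\chi(k)=\sin(\pi k/2)$. The Laplace transform $F(s)=\langle e^{-sX}\rangle$ is then
\begin{align}
F(s)&=\prod_{m\ge1}\left(\frac{e^{s/m}}{1+s/m}\right)^{d_m}\label{product}\\
&=e^{\pi\gamma s/2}\prod_{k\ge1}\Gamma(1+s/k)^{2\chi(k)},\label{quotient}
\end{align}
where $\gamma$ is Euler's constant. The second line is the quotient of Ref.~\cite{Bramwell}, shifted to zero mean. The task is to evaluate
\begin{equation}\label{inverse}
f(x)=\frac{1}{2\pi i}\int F(s)e^{sx}\,ds
\end{equation}
along a vertical line with $\re s>-1$.

A third form of $F$ is needed to control this integral. Poisson summation gives, for $|\arg s|<\pi$,
\begin{equation}\label{dual}
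F(s)=C\sqrt s\,\exp\left[as(\log s-1)+bs+R(s)\right],
\end{equation}
where
\begin{equation}
R=\sum_{{\bf k}\ne0}\rho_{|{\bf k}|},\qquad
\rho_\ell(s)=\frac{\sqrt s}{\ell}K_1(2\pi\ell\sqrt s),
\end{equation}
$K_1$ is a modified Bessel function, and
\begin{equation}\label{constants}
a=\frac\pi2,\quad C=\frac{\Gamma(1/4)^2}{2\sqrt\pi},\quad
b=\pi\left(\gamma+\log\frac{\pi}{C}\right).
\end{equation}
The vectors ${\bf k}\in\mathbb Z^2$ count windings around the torus. This is the standard representation of the partition function of a massive free field~\cite{SI,Kostov}, and it is derived in Appendix~\ref{A} to fix the constants. It suggests the variables
\begin{equation}\label{tau}
\tau=e^{-(x+b)/a},\qquad y=a\tau,
\end{equation}
which are large on the steep side of the PDF, $x\to-\infty$.

Consider first the poles of $F$. There is one of order $d_m$ at $s=-m$ whenever $m$ is a sum of two squares. Expanding each factor of Eq.~(\ref{product}) about this point gives
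\begin{equation}
F(-m+\epsilon)=\frac{A_m}{\epsilon^{d_m}}\exp\sum_{j\ge1}\alpha_{m,j}\frac{\epsilon^j}{j!},
\end{equation}
with
\begin{equation}\label{alpha}
\begin{aligned}
\alpha_{m,1}&=\frac{d_m}{m}+\sum_{k\ne m}d_k\left(\frac1k+\frac1{m-k}\right),\\
\alpha_{m,j}&=(j-1)!\sum_{k\ne m}\frac{d_k}{(m-k)^j}\qquad(j\ge2).
\end{aligned}
\end{equation}
The amplitude can be read from Eq.~(\ref{quotient}):
\begin{equation}\label{amplitude}
\begin{aligned}
A_m=e^{-a\gamma m}&\prod_{k|m}\left[\frac{k}{\Gamma(m/k)}\right]^{2\chi(k)}\\
\times&\prod_{k\nmid m}\Gamma(1-m/k)^{2\chi(k)}.
\end{aligned}
\end{equation}
The complete Bell polynomials $B_n$ are defined by $\exp\sum_j u_j\epsilon^j/j!=\sum_nB_n(u_1,\dots,u_n)\epsilon^n/n!$. The residue of $F(s)e^{sx}$ is therefore $P_m(x)e^{-mx}$, where
\begin{equation}
P_m(x)=\frac{A_m\,B_{d_m-1}(x+\alpha_{m,1},\alpha_{m,2},\dots)}{(d_m-1)!},
\end{equation}
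and $P_m=0$ if $d_m=0$.

Inversion by residues is a classical method~\cite{HW}, familiar from one-dimensional interfaces~\cite{Foltin,AR}. In two dimensions the poles are irregularly spaced and of unbounded order, so convergence requires an estimate. This is obtained from Eq.~(\ref{dual}) in Appendix~\ref{B}, and leads to the first result.

\emph{The PDF extends to an entire function, and}
\begin{equation}\label{mode}
f(x)=\sum_{m\ge1}P_m(x)\,e^{-mx}
\end{equation}
\emph{for every complex $x$, the convergence being absolute and locally uniform. For real $x$, any integer $N\ge1$ and $c=N+1/2$,}
\begin{equation}\label{error}
\begin{aligned}
&\Big|f(x)-\sum_{m\le N}P_m(x)e^{-mx}\Big|
\le\frac{c-1}{2}F(-c)\,e^{-cx}\\
&\qquad=\exp\left[-ac\log\frac{c}{e\tau}+O(c^{2/3})\right],
\end{aligned}
\end{equation}
\emph{where the $O$ term does not depend on $x$.}

The terms of this `mode series' with $m=1,2,4$ are simply $A_m(x+\alpha_{m,1})e^{-mx}$. The next has $P_5=A_5(u^3+3\alpha_{5,2}u+\alpha_{5,3})/6$, with $u=x+\alpha_{5,1}$. The first term is the exponential tail, and by Eq.~(\ref{error}) the others supply all the corrections to it. The series remains exact arbitrarily far into the steep tail.

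The pole at $s=-5$ also decides the fate of the Charlier series of Ref.~\cite{Bramwell}. The kernel of that series, a convolution of two Gumbel densities, corresponds to setting every $d_m$ equal to 2, and $d_5=4$ is the first multiplicity to exceed this value. Appendix~\ref{E} shows that, as a result, \emph{the terms of the Charlier series are unbounded at every $x$}. Its low order truncations may be good approximations, but it has no domain of convergence.

On the steep side the terms of Eq.~(\ref{mode}) cancel strongly, and it is more informative to expand in windings. Let $\Lambda=\{0,1,\sqrt2,2,\sqrt5,1+\sqrt2,\dots\}$ be the set of finite sums of lengths of lattice vectors. Grouping the exponential series by total length gives $e^{R}=\sum_{\lambda\in\Lambda}Q_\lambda$, where $Q_0=1$ and the other $Q_\lambda$ are the finite sums
\begin{equation}\label{Q}
Q_\lambda=\sum_{n\ge1}\frac1{n!}\sum_{|{\bf k}_1|+\dots+|{\bf k}_n|=\lambda}\rho_{|{\bf k}_1|}\cdots\rho_{|{\bf k}_n|}
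\end{equation}
over nonzero vectors ${\bf k}_i$. Put $E(s)=as(\log s-\log\tau-1)$ and define
\begin{equation}\label{flambda}
f_\lambda(x)=\frac{C}{2\pi i}\int\sqrt s\,Q_\lambda(s)\,e^{E(s)}\,ds,
\end{equation}
along any vertical line with $\re s>0$. The second result, proved in Appendix~\ref{C}, is as follows.

\emph{For every real $x$ the PDF is the sum of the absolutely convergent series}
\begin{equation}\label{winding}
f(x)=\sum_{\lambda\in\Lambda}f_\lambda(x).
\end{equation}
\emph{As $x\to-\infty$, each term satisfies}
\begin{equation}\label{ratio}
f_\lambda(x)/f_0(x)\sim e^{-\pi\lambda^2}Q_\lambda(\tau),
\end{equation}
\emph{the relative error of the first term is}
\begin{equation}\label{first}
f(x)/f_0(x)-1\sim 2e^{-\pi}\,\tau^{1/4}e^{-2\pi\sqrt\tau},
\end{equation}
\emph{and $f$ has the asymptotic expansion}
\begin{equation}\label{tail}
f\sim\frac{\Gamma(1/4)^2}{\pi^{5/2}}\,ye^{-y}\left(1-\frac1{12y}+\frac1{288y^2}+\dots\right),
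\end{equation}
\emph{whose coefficients are given to all orders by Eq.~(\ref{stirling}).}

The leading double exponential in Eq.~(\ref{tail}) is the behaviour found in Ref.~\cite{PRE}. Equation~(\ref{first}) shows that all the power corrections to it belong to the single function $f_0$. Folding the contour onto the negative axis (Appendix~\ref{D}) gives
\begin{equation}\label{landau}
f_0(x)=-\frac C\pi\int_0^\infty\!\sqrt t\left(\frac{e\tau}{t}\right)^{\pi t/2}\!\cos\frac{\pi^2t}{2}\,dt.
\end{equation}
Up to a shift and changes of scale, this is the derivative of order one half of Landau's energy loss density~\cite{Landau}, whose Laplace transform is $s^s$. The extra factor $\sqrt s$ comes from the missing mode ${\bf n}=0$.

One might still hope that either series could be summed in finite terms. The third result excludes this.

\emph{Let $n\ge0$, and let $\mathcal P$ be a nonzero polynomial in $n+1$ variables whose coefficients are meromorphic functions of $x\in\mathbb C$ of finite order. Then the equation}
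\begin{equation}\label{ADE}
\mathcal P\big(f,f',\dots,f^{(n)}\big)=0
\end{equation}
\emph{does not hold on any interval.}

The permitted coefficients include rational functions of $x$, and the exponential, Gamma, zeta and beta functions of linear arguments. To see what follows for closed forms, start from these coefficients and apply any finite sequence of algebraic operations, differentiations, indefinite integrations and substitutions $u\mapsto G(u)$. Here $G$ may be any analytic solution of an algebraic differential equation with polynomial coefficients. This covers the elementary, Bessel, hypergeometric, Meijer $G$, elliptic and Painlev\'e functions. Each step adds only a finite transcendence degree to the differential field generated, so the outcome obeys an equation of the form (\ref{ADE}). It therefore cannot equal $f$, or $\phi$, on any interval. Definite integrals containing $x$ as a parameter, such as Eq.~(\ref{inverse}), are of course outside this statement.

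The proof, in Appendix~\ref{D}, builds on an idea of Ostrowski~\cite{Ostrowski}: the exponents of a Dirichlet series that satisfies an algebraic differential equation must have a finite linear basis. The exponents in Eq.~(\ref{winding}) include $\sqrt p$ for every prime $p\equiv1\pmod 4$, and these are rationally independent. Ostrowski's theorem and its extension to polynomial coefficients~\cite{Wadleigh} do not apply directly, however. The exponentials $e^{-2\pi\lambda\sqrt\tau}$ are here multiplied by transcendental functions, and a combination of those functions might itself be exponentially small, which would mix different values of $\lambda$. The main step is to rule this out by continuing every $f_\lambda$ through more than a full turn in $\tau$.

These results concern the limit distribution defined by Eq.~(\ref{X}), and say nothing about corrections at finite temperature. They do show in what sense that distribution is Gumbel-like. If the modes are replaced by their mean density, which is $\pi/2$ per unit of $m$, one obtains the term $as\log s$ in Eq.~(\ref{dual}). This has the form of the leading term in Stirling's formula and so produces a Gumbel tail. The discreteness of the modes enters through the lengths of the closed paths on the torus. On a ring all such lengths are multiples of one number, whereas on the square torus infinitely many are incommensurate. They are exponentially small in effect on the steep side, but they are enough to prevent a closed form.

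\appendix

\section{Poisson summation of the modes}\label{A}

In the Appendices $M$ denotes a positive constant that may change from line to line. For $\re s>0$,
\begin{equation}\label{rhoint}
\rho_\ell(s)=\frac\pi2\int_0^\infty e^{-st-\pi^2\ell^2/t}\,\frac{dt}{t^2},
\end{equation}
so that $|\rho_\ell(s)|\le\rho_\ell(\re s)$. The function $\rho_\ell$ continues to the Riemann surface of $\log s$. For $|\arg s|\le4\pi/3$, the standard small and large argument forms of $K_1$~\cite{DLMF} give
\begin{align}
|\rho_\ell(s)|&\le M(1+|s|)^{1/4}\big|e^{-2\pi\ell\sqrt s}\big|,\label{rhobound}\\
\rho_\ell(s)&\sim\tfrac12\ell^{-3/2}s^{1/4}e^{-2\pi\ell\sqrt s}\quad(|s|\to\infty),\label{rhoasym}
\end{align}
with $M$ independent of $\ell\ge1$. In particular, $R$ is analytic for $|\arg s|<\pi$ and tends to zero as $s\to+\infty$.

Take $s>0$. Jacobi's identity $\sum_{\bf n}e^{-t|{\bf n}|^2}=(\pi/t)\sum_{\bf k}e^{-\pi^2|{\bf k}|^2/t}$ and Eq.~(\ref{rhoint}) give
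\begin{equation}
\begin{aligned}
(\log F)''&=\frac12\int_0^\infty te^{-st}\sum_{{\bf n}\ne0}e^{-t|{\bf n}|^2}dt\\
&=\frac as-\frac1{2s^2}+R''(s).
\end{aligned}
\end{equation}
The logarithms of the two sides of Eq.~(\ref{dual}) thus differ by a linear function of $s$. To find it, put $Z(w)=\sum_{{\bf n}\ne0}|{\bf n}|^{-2w}=4\zeta(w)\beta(w)$. The Mellin representation of $u-\log(1+u)$ gives
\begin{equation}
\log F(s)=-\frac1{2\pi i}\int_{\re w=3/2}\frac{\pi Z(w)s^w}{2w\sin\pi w}\,dw.
\end{equation}
The classical values
\begin{align*}
\beta'(0)&=\log\big[\Gamma(1/4)^2/(2\sqrt2\,\pi)\big],\\
\beta'(1)&=\tfrac\pi4\big[\gamma+2\log2+3\log\pi-4\log\Gamma(1/4)\big]
\end{align*}
imply $Z(w)=\pi/(w-1)+2b+O(w-1)$ and $Z'(0)=-2\log C$, while $Z(0)=-1$. Since $Z$ grows polynomially in vertical strips, the line may be moved to $\re w=-1/2$. The double poles at $w=1$ and $w=0$ yield
\[
\log F=as(\log s-1)+bs+\log(C\sqrt s)+O(s^{-1/2}).
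\]
The linear function therefore vanishes, and Eq.~(\ref{dual}) follows by analytic continuation.

\section{Convergence of the mode series}\label{B}

Let $s=-c+it$, with $c$ large and $|t|\le1/2$, lie at distance at least $1/2$ from every integer. Compare it with the point $s_1=-c+i\sqrt c$. By Eq.~(\ref{product}),
\begin{equation}
0\le\log\left|\frac{F(s)}{F(s_1)}\right|\le\frac12\sum_kd_k\log\left(1+\frac{c}{|s+k|^2}\right).
\end{equation}
The divisor bound gives $d_k=O(k^{1/6})$. As $\int_0^\infty\log(1+c/u^2)\,du=\pi\sqrt c$, the terms with $k\le2c$ contribute $O(c^{2/3})$. The others contribute $O(c\sum_{k>2c}k^{-11/6})=O(c^{1/6})$.

At $s_1$ we can use Eq.~(\ref{dual}). Since $\re\sqrt{s_1}\to1/2$, Eq.~(\ref{rhobound}) gives $R(s_1)=O(c^{1/4})$. Also $\re(s_1\log s_1)=-c\log c+O(\sqrt c)$. Hence
\begin{equation}\label{Fsize}
\log|F(s)|=-ac(\log c-1)-bc+O(c^{2/3}).
\end{equation}
This holds on the circle $|s+m|=1/2$, so Cauchy's formula gives
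\[
|P_m(x)e^{-mx}|\le\exp[-am\log m+O(m)],
\]
uniformly for $x$ in compact subsets of $\mathbb C$. The series in Eq.~(\ref{mode}) therefore converges to an entire function.

To identify the sum, let $x$ be real. On a vertical line, the modulus of each nontrivial factor of Eq.~(\ref{product}) decreases with $|\im s|$, ultimately as $|\im s|^{-d_m}$. Thus $F$ decays faster than any power of $|\im s|$, uniformly in vertical strips. The contour in Eq.~(\ref{inverse}) may then be moved to $\re s=-c$, with $c=N+1/2$, collecting the residues with $m\le N$. Every $d_m$ is even, so $F(-c)>0$. Keeping the $t$ dependence of only the factor $m=1$, for which $d_1=2$, gives
\[
|F(-c+it)|\le\frac{F(-c)}{1+t^2/(c-1)^2}.
\]
The remaining integral is at most $\frac12(c-1)F(-c)e^{-cx}$ in modulus. Together with Eq.~(\ref{Fsize}) this proves Eq.~(\ref{error}), and $N\to\infty$ gives Eq.~(\ref{mode}).

\section{Evaluation of the winding series}\label{C}

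Let $x$ be real. By Eq.~(\ref{dual}), $F(s)e^{sx}=C\sqrt s\,e^{E(s)+R(s)}$. The factor $e^{E}$ decays exponentially along vertical lines, and Eq.~(\ref{rhoint}) gives $|Q_\lambda(s)|\le Q_\lambda(\re s)$, which has the finite sum $e^{R(\re s)}$. Integration term by term is thus justified, which proves Eq.~(\ref{winding}). The same holds for the $j$th derivative in $x$, which inserts a factor $s^j$.

Now let $\tau\to\infty$, and choose the line $s=\tau+i\eta\sqrt\tau$. On it
\[
\re E+y=-y\int_0^{|\eta|/\sqrt\tau}\!\!\arctan u\,du\le-\frac a3\min(\eta^2,|\eta|)
\]
for $\tau\ge1$. Moreover $1\le|s/\tau|\le1+|\eta|$ and $\re\sqrt s\ge\sqrt\tau$. In particular, for any real $\omega$,
\begin{equation}\label{line}
\int_{\re s=\tau}|s|^\omega\,|e^{E}|\,|ds|=O(\tau^{\omega+1/2}e^{-y}).
\end{equation}
At fixed $\eta$ we have $E+y\to-a\eta^2/2$ and $\sqrt s-\sqrt\tau\to i\eta/2$. By Eqs.~(\ref{rhobound}) and (\ref{rhoasym}), the ratio $Q_\lambda(s)/Q_\lambda(\tau)$ tends to $e^{-i\pi\lambda\eta}$ and is bounded by $M(1+|\eta|)^M$. Dominated convergence gives
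\[
f_\lambda\sim\frac{C\tau e^{-y}}{2\pi}Q_\lambda(\tau)\int_{-\infty}^\infty e^{-a\eta^2/2-i\pi\lambda\eta}\,d\eta.
\]
The integral equals $2e^{-\pi\lambda^2}$, which proves Eq.~(\ref{ratio}).

Next we bound the remainder of the series. The set $\Lambda$ has finitely many elements below any bound. Given $T\ge0$, let $\lambda'$ be its least element greater than $T$, and choose $\epsilon<1$ with $\epsilon\lambda'>T$. By Eq.~(\ref{rhobound}),
\[
\sum_\lambda Q_\lambda(\tau)e^{2\pi\epsilon\lambda\sqrt\tau}
=\exp\sum_{{\bf k}\ne0}\rho_{|{\bf k}|}(\tau)e^{2\pi\epsilon|{\bf k}|\sqrt\tau}\to1.
\]
Hence $\sum_{\lambda>T}Q_\lambda(\tau)=O(e^{-2\pi\epsilon\lambda'\sqrt\tau})$. With Eq.~(\ref{line}) this gives, for every $j\ge0$,
\begin{equation}\label{remainder}
f^{(j)}=\sum_{\lambda\le T}f^{(j)}_\lambda+O\big(e^{-y-2\pi T\sqrt\tau}\big).
\end{equation}
Taking $1<T<\sqrt2$ and using $Q_1=4\rho_1$ proves Eq.~(\ref{first}).

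It remains to expand $f_0$. With $u=as$,
\[
f_0=\frac{C}{\pi a}\,\frac1{2\pi i}\int_{\re u=y}\sqrt{2\pi u}\,(u/e)^uy^{-u}\,du.
\]
Rearranging Stirling's series in inverse falling factorials defines numbers $e_j$ such that, for each $J$ and $\re u\ge J$,
\begin{equation}\label{stirling}
\frac{\sqrt{2\pi u}\,(u/e)^u}{\Gamma(u+1)}
=\sum_{j<J}e_j\frac{\Gamma(u+1-j)}{\Gamma(u+1)}+O(|u|^{-J}).
\end{equation}
The first three are $1$, $-1/12$ and $1/288$. The inverse Mellin transform of $\Gamma(u+1-j)$ is $y^{1-j}e^{-y}$, and by Eq.~(\ref{line}) the error term contributes $O(y^{1-J}e^{-y})$. Therefore
\[
f_0=\frac{C}{\pi a}\,ye^{-y}\Big[\sum_{j<J}e_jy^{-j}+O(y^{-J})\Big].
\]
By Eq.~(\ref{first}) the same expansion holds for $f$, which is Eq.~(\ref{tail}).

\section{Absence of a differential equation}\label{D}

For complex $x$, define powers of $\tau$ through $\log\tau=-(x+b)/a$, and write $\tau=re^{i\theta}$. Let $S$ be the region $r\ge1$, $|\theta|\le4\pi/3$, which is a half strip in the $x$ plane. Let $\mathcal A$ be the ring of entire functions $g(x)$ that satisfy
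\begin{equation}
|g|\le M\exp(Mr^{1/4})\quad\text{in }S
\end{equation}
for some $M$. Since $|x|=O(1+\log r)$ in $S$, every entire function of finite order belongs to $\mathcal A$.

We use the Phragm\'en-Lindel\"of principle~\cite{Titchmarsh} in the following form. Suppose a function is analytic in a closed sector of opening less than $\pi$, possibly with its tip removed, and grows at most exponentially. If it is bounded on the boundary, then it is bounded throughout.

\emph{Step 1: for all $\lambda\in\Lambda$ and $j\ge0$, the function}
\begin{equation}
g_{\lambda,j}=e^{a\tau+2\pi\lambda\sqrt\tau}f_\lambda^{(j)}
\end{equation}
\emph{belongs to $\mathcal A$.} By Eq.~(\ref{rhobound}), the integrand for $f_\lambda^{(j)}$ is $U(s)e^{E(s)-2\pi\lambda\sqrt s}$, where $|U(s)|\le M(1+|s|)^M$ for $|\arg s|\le4\pi/3$. With $s=te^{i\psi}$,
\begin{equation}\label{ReE}
\re E=at\left[\left(\log\frac tr-1\right)\cos\psi-(\psi-\theta)\sin\psi\right].
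\end{equation}
For real $x$ we have $\theta=0$, and then $\re E\le-t$ for large $t$, uniformly in $\pi/2\le|\psi|\le4\pi/3$. The vertical contour may therefore be replaced by an incoming ray $\psi=\psi_-$ and an outgoing ray $\psi=\psi_+$ that meet at the origin, for any angles with $\pi/2\le\pm\psi_\pm\le4\pi/3$.

First take $\psi_\pm=\pm\pi$. For $\lambda=j=0$ this gives Eq.~(\ref{landau}). On these rays, whatever the value of $\theta$,
\[
\re E=at[1-\log(t/r)]\le a(er-t).
\]
Hence $f_\lambda$ is entire, and $|g_{\lambda,j}|\le Me^{Mr}$ in $S$.

Next let $\theta_0$ be $2\pi/3$ or $4\pi/3$, so that $\cos\theta_0=-1/2$, and take $\psi_-=-\pi/2$, $\psi_+=\theta_0$. On the incoming ray $\re E=-at(\pi/2+\theta)$. This representation is therefore analytic for $\theta>-\pi/2$, and may be used at $\theta=\theta_0$. There $|e^{a\tau+2\pi\lambda\sqrt\tau}|=e^{-ar/2+O(\sqrt r)}$, so the incoming ray makes a bounded contribution to $g_{\lambda,j}$. On the outgoing ray put $v=t/r$ and $\eta=\sqrt t-\sqrt r$. Then
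\[
\re(E+a\tau)=-\frac{ar}2(v\log v-v+1)\le-\frac a2\eta^2,
\]
because $v\log v-v+1\ge(\sqrt v-1)^2$. (With $v=u^2$, the difference is $2u(u\log u-u+1)\ge0$.) This ray thus contributes at most
\[
M\int_0^\infty(1+t)^Me^{-a\eta^2/2+2\pi\lambda|\eta|}\,dt,
\]
which is bounded by a power of $r$.

So $g_{\lambda,j}$ grows at most polynomially on the rays $\theta=2\pi/3$ and $4\pi/3$. The same is true for $\theta=-2\pi/3$ and $-4\pi/3$ by complex conjugation, and for $\theta=0$ by Eq.~(\ref{line}) and $\re\sqrt s\ge\sqrt\tau$. These five rays cut $S$ into sectors of opening $2\pi/3$. The Phragm\'en-Lindel\"of principle, applied to $\tau^{-M}g_{\lambda,j}$ in each, gives polynomial growth throughout $S$.

\emph{Step 2: if $g\in\mathcal A$ and $g=O(e^{-\delta\sqrt\tau})$ as $\tau\to+\infty$, with $\delta>0$, then $g=0$.} Put $w=\tau^{3/8}$. The image of $S$ contains the half plane $\re w\ge1$, where $|g|\le M\exp(M|w|^{2/3})$. Hence $V(w)=g\exp(-w^{3/4})$ is bounded in this half plane, and it is $O(\exp(-\delta w^{4/3}))$ on the real axis. For any $N>0$, the function $Ve^{N(w-1)}$ is bounded on the real axis and on the line $\re w=1$. It is therefore bounded in the two quadrants that they enclose. A bounded analytic function in a half plane is bounded by its supremum on the edge, so
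\[
|V(w)|\le e^{-N(\re w-1)}\sup|V|.
\]
Letting $N\to\infty$ gives $V=0$, and so $g=0$.

\emph{Step 3: passage to formal series.} Suppose that Eq.~(\ref{ADE}) holds on an interval, and hence everywhere. A meromorphic function of finite order is a quotient of entire functions of finite order. After clearing denominators we may thus assume that the coefficients of $\mathcal P$ lie in $\mathcal A$. Let $H$ be the nonzero homogeneous part of $\mathcal P$ of lowest degree, say $N$. Each $e^yf^{(j)}$ grows at most as a power of $\tau$, so multiplying the equation by $e^{Ny}$ gives
\begin{equation}\label{Hsmall}
H\big(e^yf,\dots,e^yf^{(n)}\big)=O(e^{-y/2})
\end{equation}
as $\tau\to+\infty$.

Formal series $\sum_{\lambda\in\Lambda}g_\lambda q^\lambda$ with $g_\lambda\in\mathcal A$ form a ring, because $\Lambda$ is closed under addition and has finitely many elements below any bound. By Step 1 this ring contains
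\[
Y_j=\sum_{\lambda\in\Lambda}g_{\lambda,j}\,q^\lambda .
\]
Write $Y=(Y_0,\dots,Y_n)$. We claim that $H(Y)=0$. If not, let $gq^\mu$ be the lowest nonzero term of $H(Y)$. Elements of $\mathcal A$ grow more slowly than any exponential of $\sqrt\tau$. By Eq.~(\ref{remainder}) with $T=\mu+1$, the left side of Eq.~(\ref{Hsmall}) is therefore
\[
e^{-2\pi\mu\sqrt\tau}\big[g+O(e^{-\delta\sqrt\tau})\big]
\]
for some $\delta>0$. It follows that $g=O(e^{-\delta\sqrt\tau})$, and Step 2 gives $g=0$, a contradiction.

\emph{Step 4: the prime windings.} Among all nonzero polynomials over $\mathcal A$ that vanish at $Y$, now let $H$ be one of least total degree. This degree is positive, so one of the partial derivatives $H_0,\dots,H_n$ is a nonzero polynomial. By minimality, the series $H_j(Y)$ are not all zero. Let $\mu$ be the least exponent that occurs in any of them, and let $G_j\in\mathcal A$ be the coefficient of $q^\mu$ in $H_j(Y)$. The $G_j$ are not all zero.

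The square roots of distinct squarefree positive integers are linearly independent over the rationals~\cite{Besicovitch}. Each $\lambda\in\Lambda$ is thus a unique combination of such roots, with nonnegative integer coefficients. For a prime $p\equiv1\pmod4$, let $\nu_p(\lambda)$ be the coefficient of $\sqrt p$. Since $\nu_p$ is additive, the map
\[
D_p\sum_\lambda g_\lambda q^\lambda=\sum_\lambda\nu_p(\lambda)\,g_\lambda q^\lambda
\]
is a derivation that vanishes on $\mathcal A$. (Derivations attached to primes are a known tool for Dirichlet series~\cite{SS}.) Applying it to $H(Y)=0$ gives
\[
\sum_{j=0}^nH_j(Y)\,D_pY_j=0.
\]
There are eight lattice vectors of length $\sqrt p$, and $\sqrt p$ is the least $\lambda$ with $\nu_p(\lambda)\ne0$. The coefficient of $q^{\mu+\sqrt p}$ in the last equation is therefore $\sum_jG_j\,g_{\sqrt p,j}$. Removing the common exponential factor leaves
\begin{equation}\label{linear}
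\sum_{j=0}^nG_j(x)\,f_{\sqrt p}^{(j)}(x)=0.
\end{equation}

This is a nontrivial linear differential equation that does not depend on $p$, and its entire solutions span a space of dimension at most $n$. On the other hand, $\sqrt p$ is not a sum of two or more nonzero lattice lengths, so $Q_{\sqrt p}=8\rho_{\sqrt p}$. Equations~(\ref{ratio}) and (\ref{rhoasym}) then give
\[
f_{\sqrt p}/f_0\sim4p^{-3/4}e^{-\pi p}\,\tau^{1/4}e^{-2\pi\sqrt{p\tau}}.
\]
These decay rates are all different, so the $f_{\sqrt p}$ are linearly independent. There are infinitely many primes $p\equiv1\pmod4$, which contradicts Eq.~(\ref{linear}). Hence Eq.~(\ref{ADE}) is impossible.

\section{Divergence of the Charlier series}\label{E}

After centring, the kernel of Ref.~\cite{Bramwell} is
\[
h(x)=\tfrac12u^2K_0(u),\qquad u=2e^{-x/2-\gamma}.
\]
It is an entire function of $x$, with Laplace transform $e^{2\gamma s}\Gamma(1+s)^2$. The Charlier series is $\sum_nW_nh^{(n)}(x)$, where the $W_n$ are the Taylor coefficients of the ratio of the two transforms:
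\begin{equation}
\sum_{n\ge0}W_ns^n=\prod_{m\ge1}\left(\frac{e^{s/m}}{1+s/m}\right)^{d_m-2}.
\end{equation}
For $m=1,\dots,9$ the values of $d_m$ are $2$, $2$, $0$, $2$, $4$, $0$, $0$, $2$, $2$. The only singularity in $|s|<10$ is thus a double pole at $s=-5$, and $|W_n|\sim Mn5^{-n}$.

Suppose the terms of the series were bounded at some $x_0$. Then $h^{(n)}(x_0)=O(5^n)$, and Taylor's theorem would give $|h(x)|\le Me^{5|x-x_0|}$ throughout the complex plane. But $K_0(ue^{-i\pi})=K_0(u)+i\pi I_0(u)$~\cite{DLMF}, so $|h(x+2\pi i)|$ grows as a double exponential when $x\to-\infty$. The terms are therefore unbounded at every point.

\end{document}
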